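\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\kF}{k_{\text{F}}}
\newcommand{\EF}{E_{\text{F}}}
\newcommand{\TF}{T_{\text{F}}}
\newcommand{\Tc}{T_{\text{c}}}
\newcommand{\as}{a_{\text{s}}}
\newcommand{\aeff}{a_{\text{eff}}}
\newcommand{\Heff}{H_{\text{eff}}}

\begin{document}

\title{Spin-Orbit Coupled Fermi Gases beyond the Molecular Condensation Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong Rashba spin-orbit coupling raises the superfluid transition temperature of a resonant Fermi gas from $0.15\TF$ to $0.193\TF$. The molecular mechanism behind this gain cannot give more than $0.218\TF$. We show that an anisotropic coupling passes both values. Let the coupling have strength $\lambda$ along one axis and $\kappa$ transverse to it. We prove that, as $\lambda\to\infty$ at fixed $\kappa^2/\lambda$, the full many-body Hamiltonian becomes unitarily equivalent to that of the gas without spin-orbit coupling, with $1/\as$ increased by $\pi\kappa^2/(4\lambda)$. The error bound holds for every state and particle number. Together with published Monte Carlo data, this gives a limiting transition temperature of $0.252(15)\TF$, both at resonance and at any negative scattering length.
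\end{abstract}
\maketitle

A Fermi gas at a Feshbach resonance becomes superfluid at $\Tc=0.152(7)\TF$ \cite{Burovski}. Synthetic spin-orbit coupling (SOC), which has been realized for fermionic atoms \cite{exp}, offers a way to raise this number because it favors two-body binding \cite{VS,early}. Using mean-field (MF) theory and the two-body (TB) solution, Yu and Zhai found that strong Rashba SOC turns the resonant gas into a dilute gas of molecules with $\Tc=0.193\TF$ \cite{YZ}. Other shapes of SOC were treated in Refs.~\cite{Rashbon,Iskin}. Vyasanakere and Shenoy found that the molecules are always heavier than two atoms, and concluded that their condensation temperature stays below the free-molecule value $0.218\TF$ \cite{Rashbon}. Later theories of pairing fluctuations interpolate between weak and strong SOC \cite{fluct}, but have no small parameter in between. Anisotropic SOC is also known to displace the TB resonance \cite{VS,GuYin}.

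This leaves three questions. i) Is there a regime of strong SOC in which the gas stays strongly correlated and can still be treated without approximation? ii) What are the exact universal functions in that regime? iii) Can SOC take $\Tc$ above $0.218\TF$ at resonance, or on the BCS side? (As usual $\kF^3=3\pi^2n$, $\EF=\TF=\kF^2/2m$, $\hbar=k_{\text{B}}=1$, and $\as$ is the scattering length without SOC.)

In this letter we answer these questions for an SOC with a dominant component $\lambda$ and a transverse component $\kappa$, in the limit
\begin{equation}
\lambda/\kF\to\infty\quad\text{at fixed}\quad \frac{1}{\kF\as}\quad\text{and fixed}\quad x\equiv\frac{1}{\kF\as}+\frac{\pi\kappa^2}{4\lambda\kF}.\label{limit}
\end{equation}
We call the gas without SOC the ordinary gas. The results are the following.

(\textbf{A1}) The many-body Hamiltonian becomes unitarily equivalent to that of the ordinary gas at $1/(\kF a)=x$. This is proved as an operator inequality, with no MF or diagrammatic approximation.

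(\textbf{A2}) At every temperature the pressure tends to that of the ordinary gas. So does the order parameter, measured in a symmetry-breaking field that vanishes in the limit.

(\textbf{B}) The interaction energy depends on the three SOC strengths and on $\as$ only through $x$.

(\textbf{C1}) The limiting gas has $\Tc/\TF=\Theta(x)$, where $\Theta$ is the transition curve of the ordinary BCS-BEC crossover.

(\textbf{C2}) At resonance, and for any $\as<0$, a suitable $\kappa$ therefore gives $\Tc=0.252(15)\TF$. The number is the Monte Carlo value of $\Theta(0.474)$ \cite{Burovski}. An excess over $0.218\TF$ also follows without those data.

{\it Model:} By rotating space and spin, any SOC linear in momentum can be brought to the form
\begin{equation}
h_{\text{so}}=\frac{{\bf p}^2+\lambda^2}{2m}+\frac{\lambda p_z\sigma_z+\kappa_xp_x\sigma_x+\kappa_yp_y\sigma_y}{m},\qquad \lambda\ge|\kappa_x|,|\kappa_y|.
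\end{equation}
Energies are counted from the band bottom, and $\kappa^2=\kappa_x^2+\kappa_y^2$. A planar SOC has $\kappa_y=0$, and the Rashba case of Ref.~\cite{YZ} has in addition $\kappa_x=\lambda$. With a zero-range interaction,
\begin{equation}
H=\int d^3r\,\big(\psi^\dag h_{\text{so}}\psi+gB^\dag B\big),\qquad B=\psi_\downarrow\psi_\uparrow,\qquad \frac1g=\frac{m}{4\pi\as}-\frac{m\Lambda}{2\pi^2}.
\end{equation}
We use a periodic box of volume $V=L^3$ with $\lambda L\in2\pi\mathbb{Z}$, and retain the modes with $|{\bf p}+\lambda\sigma_z\hat z|\le\Lambda$. The limits are taken in the order $L\to\infty$, $\Lambda\to\infty$, and then (\ref{limit}). For $\kappa=0$, the familiar substitution $\psi\to e^{-i\lambda z\sigma_z}\psi$ removes the SOC and leaves $B$ unchanged. In that case $H$ is exactly the ordinary gas.

{\it Many-body Theory:} Let $\Heff$ be the Hamiltonian with $\kappa=0$ and with $\as$ replaced by $\aeff$, where
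\begin{equation}
\frac{1}{\aeff}=\frac1{\as}+\frac{\pi\kappa^2}{4\lambda}.\label{aeff}
\end{equation}

{\bf Theorem.} {\it For each $\varepsilon>0$ there is a number $R(\varepsilon)$ with the following property. Let $k_0>0$ satisfy $|1/\as|\le k_0$, $\kappa^2/\lambda\le k_0$ and $\lambda\ge R(\varepsilon)k_0$, and put $E_*=9k_0^2/2m$. Then for all sufficiently large $\Lambda$, and then all sufficiently large $L$, there is a unitary $\mathcal U$ such that
\begin{equation}
-\varepsilon\,(\Heff+E_*N)\le\mathcal U^\dag H\,\mathcal U-\Heff\le\varepsilon\,(\Heff+E_*N)\label{main}
\end{equation}
on the whole Fock space. The unitary is a momentum-dependent rotation of the spin of each atom. It commutes with the particle number $N$ and with $\int d^3r\,B$.}

The proof is given in the Appendix. It writes the energy as a sum of squares, and deduces that the pair field varies slowly on the scale $1/\lambda$ in any state of bounded energy per particle. The transverse SOC can then be rotated away at a small cost in interaction energy. What remains is the shift (\ref{aeff}).

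{\it Two-body Problem:} The value of the shift can be checked independently. A molecule at rest has a binding energy $E_{\text{b}}$ determined by \cite{VS,YZ}
\begin{equation}
-\frac1g=\frac1{4V}\sum_{\bf p}\operatorname{tr}\,(h_{\text{so}}+E_{\text{b}}/2)^{-1}.\label{TB}
\end{equation}
For a direction ${\bf n}$ put $\ell^2=\lambda^2n_z^2+\kappa_x^2n_x^2+\kappa_y^2n_y^2$, and let $b^2=\lambda^2+mE_{\text{b}}$. The two helicities combine into one elementary radial integral over the whole real line, which gives
\begin{equation}
\frac1{\as}=\int\frac{d\Omega_{\bf n}}{4\pi}\,\frac{b^2-2\ell^2}{\sqrt{b^2-\ell^2}}.
\end{equation}
At threshold $b=\lambda$, and the polar integral locates the resonance at
\begin{equation}
\frac1{\as}=-\frac14\int_0^{2\pi}\frac{\kappa_\varphi^2\,d\varphi}{\sqrt{\lambda^2-\kappa_\varphi^2}},\qquad\kappa_\varphi^2=\kappa_x^2\cos^2\varphi+\kappa_y^2\sin^2\varphi.
\end{equation}
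For $\kappa_x=\kappa_y$ this is the result of Gu and Yin \cite{GuYin}. For $\kappa\ll\lambda$ it reduces to $1/\aeff=0$, as the theorem requires.

The TB shift alone does not settle the many-body problem. Since $\kappa/\kF$ diverges in the limit (\ref{limit}), the transverse SOC is not weak. One has to exclude finite contributions from pair motion, from Pauli blocking and from induced forces among three or more atoms. Inequality (\ref{main}) excludes all of them.

{\it Results and Discussions:} We now apply the theorem with $k_0=\max(\kF,|1/\as|,\kappa^2/\lambda)$, so that $\varepsilon\to0$ in the limit (\ref{limit}).

{\bf (A) Crossover:} By the min-max principle, the $j$th levels of the two $N$-body systems obey $|E_j-E_j^{\text{eff}}|\le\varepsilon(E_j^{\text{eff}}+E_*N)$ for all $j$ and $N$.

To study superfluidity, add a source $-\eta|g|\int d^3r\,(B+B^\dag)$, which commutes with $\mathcal U$. Let $P(\mu,T,\eta)$ be the pressure, and let $P_0$ be the pressure of the ordinary gas at $\aeff$. The ratio of the two bare couplings tends to one as $\Lambda\to\infty$, so $\eta$ has the same meaning in both. Since the partition function decreases when the Hamiltonian increases, Eq.~(\ref{main}) gives
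\begin{equation}
P_+\le P\le P_-,\qquad P_\pm=(1\pm\varepsilon)\,P_0\Big(\frac{\mu\mp\varepsilon E_*}{1\pm\varepsilon},\frac{T}{1\pm\varepsilon},\frac{\eta}{1\pm\varepsilon}\Big).\label{pressure}
\end{equation}
The function $P_0$ is convex, increases with $T$, and is locally bounded uniformly in $\Lambda$ and $L$ (see the Appendix). Hence $\delta P=\sup|P-P_0|$ is $O(\varepsilon)$ on any bounded range of $\mu$, $\eta$ and $T\ge0$. By convexity, the density and the entropy also converge wherever $P_0$ is differentiable.

The order parameter is $\Delta(\eta)=|g|\operatorname{Re}\langle B\rangle=\frac12\partial_\eta P$, and $\Delta_0(\eta)$ is its value in the ordinary gas. We use the standard convexity argument \cite{Griffiths}. The slope $2\Delta(\eta)$ lies between $[P(\eta)-P(0)]/\eta$ and $[P(2\eta)-P(\eta)]/\eta$, so that
\begin{equation}
\Delta_0(0^+)-\delta P/\eta\;\le\;\Delta(\eta)\;\le\;\Delta_0(2\eta)+\delta P/\eta.\label{order}
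\end{equation}
Let $\eta\to0$ in the limit (\ref{limit}), slowly enough that $\delta P/\eta\to0$. Then $\Delta$ tends to the spontaneous order parameter $\Delta_0(0^+)$ of the ordinary gas. At fixed $\as$, the transverse SOC thus carries the gas through the entire part $x\ge1/(\kF\as)$ of the ordinary crossover.

{\bf (B) Universality:} Write the ground state energy of the ordinary gas as $\frac35N\EF\,\xi(x)$. Without interaction, the energy per particle of the SOC gas tends to $\frac35\EF$, by Eq.~(\ref{relative}) below. The interaction energy per particle studied in Ref.~\cite{YZ} therefore obeys
\begin{equation}
E_{\text{int}}/\EF\to\tfrac35\,[\xi(x)-1].
\end{equation}
At resonance $x=\pi\kappa^2/(4\lambda\kF)$, so this universal function of the SOC can be read off from the ordinary equation of state.

The coupling $g$ is concave in $1/\as$, and so is the free energy. Tan's contact \cite{Tan} is therefore a nondecreasing function of $x$. In the limiting gas it cannot decrease, at any temperature, when $\lambda$ and $\kappa$ are scaled up together. In MF theory the contact equals $m^2\Delta^2$, so this is an exact counterpart of the growth of $\Delta$ seen in Ref.~\cite{YZ}.

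The sum of squares also applies to the Rashba case. Taking $h=h_{\text{so}}+E_{\text{b}}/2$ in Eq.~(\ref{sos}) and using Eq.~(\ref{TB}) gives $H\ge-NE_{\text{b}}/2$. The variational state of Ref.~\cite{YZ} reaches this bound as $\lambda/\kF\to\infty$. Its asymptote $E_{\text{int}}/\EF\simeq-0.44(\lambda/\kF)^2$ is therefore exact.

{\bf (C) Superfluid Transition Temperature:} By Eqs.~(\ref{pressure}) and (\ref{order}), the limiting equation of state has its singularity, and the limiting order parameter sets in, at
\begin{equation}
\frac{\Tc}{\TF}=\Theta\Big(\frac1{\kF\as}+\frac{\pi\kappa^2}{4\lambda\kF}\Big).\label{Tc}
\end{equation}
The existence and the values of $\Theta$ are properties of the ordinary gas, and we take them from the literature. Determinant Monte Carlo gives $\Theta=0.152(7)$, $0.202(9)$ and $0.252(15)$ at $x=0$, $0.217(2)$ and $0.474(8)$, respectively \cite{Burovski}. Consequently, whenever $1/(\kF\as)<0.474$, the choice
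\begin{equation}
\kappa^2=\frac{4\lambda}{\pi}\Big(0.474\,\kF-\frac1{\as}\Big)\qquad\text{gives}\qquad\Tc=0.252(15)\,\TF.\label{best}
\end{equation}
At resonance this means $\kappa^2\approx0.60\,\lambda\kF$, and a planar SOC suffices. The result is about $30\%$ above the Rashba value $0.193\TF$. The same $\Tc$ is reached for an arbitrarily weak attraction.

The excess over $0.218\TF$ can be seen without these data. For $x\gg1$ the ordinary gas is a dilute gas of dimers with mutual scattering length $a_{\text{dd}}=0.6\,\aeff$ \cite{Petrov}. Repulsion raises their condensation temperature by the fraction $1.3\,a_{\text{dd}}(n/2)^{1/3}$ \cite{shift}. At resonance Eq.~(\ref{Tc}) then becomes
\begin{equation}
\Tc\simeq0.218\,\TF\Big(1+0.25\,\frac{\lambda\kF}{\kappa^2}\Big),\qquad\kappa^2\gg\lambda\kF.
\end{equation}
Thus $\Tc$ rises from $0.152\TF$ as $\kappa^2/\lambda$ grows, passes through a maximum, and approaches $0.218\TF$ from above.

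This explains why the molecular calculations miss the maximum. They take $\lambda/\kF\to\infty$ at a fixed ratio $\kappa/\lambda$, so that $x\to\infty$ and the molecules become ideal. The molecular dispersion $E_{\bf q}$ is such that $E_{\bf q}-q^2/4m$ is a minimum of affine functions of ${\bf q}$, hence concave. All effective masses are then at least $2m$, and the condensation temperature is at most $0.218\TF$. If one accepts the molecular picture whenever $x\to\infty$, the maximum of $\Theta$ is the best that any linear SOC can achieve at resonance as $\lambda/\kF\to\infty$.

Two limitations remain. First, Eq.~(\ref{Tc}) is the transition temperature of the limiting gas, as is the value $0.193\TF$ of Ref.~\cite{YZ}. We have not proved long-range order at finite $\lambda$ with the source strictly zero. Second, the proof gives no useful numerical value for $R(\varepsilon)$. As an indication only, the transverse band masses $m/(1-\kappa_{x,y}^2/\lambda^2)$ lower the temperature scale by the fraction $\kappa^2/3\lambda^2$. For the choice (\ref{best}) at resonance this is $0.2\,\kF/\lambda$, or $5\%$ at $\lambda=4\kF$.

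\bigskip

{\it Appendix:} Here we prove the theorem. We set $k_0=2m=1$, so that $|1/\as|\le1$ and $\kappa\le\lambda^{1/2}$, and we assume $\lambda\ge4$. The Fock space is finite dimensional. Throughout, $\Lambda$ is large, and $L$ is then so large that momentum sums are as close to integrals as required. The letter $c$ denotes positive numerical constants. Constants $c_\chi$ may also depend on the function $\chi$ chosen below, but on nothing else.

\subsection{Energy as a Sum of Squares}

One-body operators $F$ are matrix functions of ${\bf k}$, restricted to the retained modes, and act on spinor fields by convolution. We write $|F|$ for the matrix norm, $\Tr F=V^{-1}\sum_{\bf k}\operatorname{tr}F({\bf k})$, $\hat F=\int d^3r\,\psi^\dag F\psi$, and $\operatorname{Re}O=(O+O^\dag)/2$. We call $F$ T-even if $\sigma_yF(-{\bf k})^*\sigma_y=F({\bf k})$. Both $h_{\text{so}}$ and the projection on the retained modes are T-even.

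Let $\tilde\psi=(\psi_\downarrow^\dag,-\psi_\uparrow^\dag)^{T}$. For T-even $F$, the same operation applied to $F\psi$ gives $F\tilde\psi$. For T-even $F$ and $G$, the anticommutation relations then give, at each point,
\begin{align}
(F\tilde\psi)^\dag(G\psi)&=(G\tilde\psi)^\dag(F\psi),\label{sym}\\
(F\psi)^\dag(G\psi)+(G\tilde\psi)^\dag(F\tilde\psi)&=\Tr GF^\dag.\label{car}
\end{align}
Note that $B=\frac12\tilde\psi^\dag\psi$. Put $D=\int d^3r\,B^\dag B$, and for any T-even $h>0$ define
\begin{equation}
I=I[h]=\tfrac14\Tr h^{-1},\qquad Q=\hat h-D/I,\qquad\Phi=B/I,\qquad C=\int d^3r\,\Phi^\dag\Phi=D/I^2.
\end{equation}
For $\tau\ge0$ let $\psi_\tau=e^{-\tau h}\psi$, $\tilde\psi_\tau=e^{-\tau h}\tilde\psi$, $B_\tau=\frac12\tilde\psi_\tau^\dag\psi_\tau$ and $\nu_\tau=\Tr e^{-2\tau h}$. Introduce the two spinor fields
\begin{equation}
A_\tau=2h\psi_\tau-\tilde\psi_\tau\Phi,\qquad Z_\tau=\psi_\tau\Phi.
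\end{equation}
Equations (\ref{sym}) and (\ref{car}) give $-\partial_\tau B_\tau=\tilde\psi_\tau^\dag h\psi_\tau$ and $\psi_\tau^\dag\psi_\tau+\tilde\psi_\tau^\dag\tilde\psi_\tau=\nu_\tau$. Therefore
\begin{equation}
A_\tau^\dag A_\tau+Z_\tau^\dag Z_\tau=4(h\psi_\tau)^\dag(h\psi_\tau)+4\operatorname{Re}\Phi^\dag\partial_\tau B_\tau+\nu_\tau\Phi^\dag\Phi.\nonumber
\end{equation}
Integrated over ${\bf r}$ and $\tau$, the three terms are $2\hat h$, $-4D/I$ and $2D/I$. Hence
\begin{equation}
Q=\frac12\int_0^\infty d\tau\int d^3r\,\big(A_\tau^\dag A_\tau+Z_\tau^\dag Z_\tau\big)\ge0.\label{sos}
\end{equation}
For the lattice gas without SOC, the inequality $Q\ge0$ was proved by Goto using spin-reflection positivity \cite{Goto}. We need it with SOC, and we need the explicit squares. Cancelling three-body terms by an anticommutator is the idea behind the T2 condition of density-matrix theory \cite{T2}.

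Let $w$ be Hermitian and T-even with $h+w>0$. Apply Eq.~(\ref{sos}) to $h+w$, and bound $1/I[h+w]$ from below by the tangent to $1/I$ at $I[h]$. This gives
\begin{equation}
Q+\hat w\ge\big(I[h]-I[h+w]\big)\,C.\label{master}
\end{equation}
Define $I'[w]=\frac14\Tr h^{-2}w$ and $I''[w]=\frac14\Tr h^{-1}wh^{-1}wh^{-1}$. We need two consequences of Eq.~(\ref{master}).

First, suppose $\pm w\le\rho h$ and $0<s\le1/(2\rho)$. Since $(1+y)^{-1}\le1-y+2y^2$ for $|y|\le\frac12$, we have $I[h\mp sw]\le I\pm sI'[w]+2s^2I''[w]$. Thus
\begin{equation}
\pm\big(\hat w-I'[w]\,C\big)\le Q/s+2s\,I''[w]\,C.\label{response}
\end{equation}
Second, suppose $u$ is T-even with $0\le u\le\rho h$. Take $w=-u/(2\rho)$ and use $(1-y)^{-1}\le1+2y$ for $0\le y\le\frac12$. Then
\begin{equation}
\hat u\le2\rho\,Q+2I'[u]\,C.\label{onebody}
\end{equation}

\subsection{Smoothness of the Pair Field}

From now on $h=h_t=h_0+tv$ with $0\le t\le1$, where
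\begin{equation}
h_0=({\bf k}+\lambda\sigma_z\hat z)^2+1,\qquad v=2(\kappa_xk_x\sigma_x+\kappa_yk_y\sigma_y).
\end{equation}
A subscript $t$ on $I$, $Q$, $C$ and related operators refers to $h_t$, and is usually suppressed. The matrix $2\lambda k_z\sigma_z\mp(\lambda/\kappa)v$ has norm at most $2\lambda k\le k^2+\lambda^2$. Therefore
\begin{equation}
\pm v\le(\kappa/\lambda)\,({\bf k}+\lambda\sigma_z\hat z)^2,\qquad\tfrac12h_0\le h_t\le\tfrac32h_0.\label{relative}
\end{equation}
Both inequalities survive the restriction to the retained modes.

Put $K=Q+N$ and $J_\tau=\frac12\int_\tau^\infty\nu_{\tau'}d\tau'=\frac14\Tr h^{-1}e^{-2\tau h}$. Comparing the eigenvalues of $h_t$ with those of $h_0$ gives
\begin{equation}
\nu_\tau\le c\,\tau^{-3/2},\qquad J_{1/\lambda}\ge\lambda^{1/2}/c,\qquad C\le cK.\label{apriori}
\end{equation}
The last bound is Eq.~(\ref{master}) with $w=1$, because $I[h]-I[h+1]=\frac14\Tr[h(h+1)]^{-1}\ge1/c$.

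Fix an arbitrary many-body state, and for a field $O({\bf r})$ put $\|O\|^2=\int d^3r\,\langle O^\dag O\rangle$. Inserting $2h\psi_\tau=A_\tau+\tilde\psi_\tau\Phi$ in the formula for $\partial_\tau B_\tau$, we find
\begin{equation}
-2\partial_\tau B_\tau=\nu_\tau\Phi+\tilde\psi_\tau^\dag A_\tau-\psi_\tau^\dag Z_\tau.\nonumber
\end{equation}
By Eq.~(\ref{car}), the row of operators $(\tilde\psi_\tau^\dag,-\psi_\tau^\dag)$ has norm $\nu_\tau^{1/2}$. Integrate from $\tau$ to $\infty$, and use the Cauchy-Schwarz inequality with Eq.~(\ref{sos}). The result is
\begin{equation}
\|B_\tau-J_\tau\Phi\|^2\le J_\tau\langle Q\rangle.\label{smear}
\end{equation}
Next, $\tilde\psi_\tau^\dag\sigma_z\psi_\tau=0$ by anticommutation, so $\nabla B_\tau=i\tilde\psi_\tau^\dag({\bf k}+\lambda\sigma_z\hat z)\psi_\tau$. Since $({\bf k}+\lambda\sigma_z\hat z)^2\le2h$ and $2he^{-2\tau h}\le1/\tau$, we get $\|\nabla B_\tau\|^2\le\nu_\tau\langle N\rangle/\tau$. Write $\Phi=(\Phi-B_\tau/J_\tau)+B_\tau/J_\tau$ with $\tau=1/\lambda$. Equations (\ref{apriori}) and (\ref{smear}) then give
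\begin{equation}
\|\Phi({\bf r})-\Phi({\bf r}-{\bf y})\|\le c\,\lambda^{-1/4}\,(1+\lambda|{\bf y}|)\,\langle K\rangle^{1/2}.\label{smooth}
\end{equation}

\subsection{Spin Rotation of the Interaction}

Fix $0<\theta<1$. Choose a smooth even function $0\le\chi(\boldsymbol\zeta)\le1$ that equals one near $\boldsymbol\zeta=\pm\hat z$, has compact support away from the plane $\zeta_z=0$, and satisfies
\begin{equation}
\int d^3\zeta\,\frac{(1-\chi)^2\,\zeta_\perp^2}{[\zeta_\perp^2+(|\zeta_z|-1)^2]^3}\le\theta^2.\label{chi}
\end{equation}
This is possible because the factor multiplying $(1-\chi)^2$ is integrable outside any neighborhood of $\pm\hat z$. We use a generator of Schrieffer-Wolff type \cite{SW},
\begin{equation}
S({\bf k})=-\chi({\bf k}/\lambda)\,\frac{\sigma_zv}{4\lambda k_z},\qquad\mathcal U_t=e^{t\hat S},\qquad\mathcal U=\mathcal U_1.
\end{equation}
For large $\Lambda$, both spin states are retained on the support of $S$. The matrix $S$ is anti-Hermitian and T-even, and $S^\dag S=|S|^2$. It equals $\kappa/\lambda$ times a smooth, compactly supported function of ${\bf k}/\lambda$. Hence $S$ and its convolution kernel $\check S$ on $\mathbb R^3$ satisfy
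\begin{equation}
|S|\le c_\chi\lambda^{-1/2},\qquad\Tr S^\dag S\le c_\chi\lambda^2,\qquad\int d^3y\,|\check S({\bf y})|\,(1+\lambda|{\bf y}|)\le c_\chi\lambda^{-1/2}.\label{Sbounds}
\end{equation}
We have $[B,\hat S]=\tilde\psi^\dag S\psi$. Its spatial integral equals its own negative, by $S^\dag=-S$ and Eq.~(\ref{sym}). So $\mathcal U$ commutes with $\int d^3r\,B$, as well as with $N$.

The rotation changes the interaction term $D/I$ at the rate
\begin{equation}
X=[D,\hat S]/I=2\operatorname{Re}\int d^3r\,\Phi^\dag\,\tilde\psi^\dag S\psi.\nonumber
\end{equation}
We claim that
\begin{equation}
\pm X\le c_\chi\lambda^{-1/6}K.\label{X}
\end{equation}
To prove this, define $A'_\tau=2Sh\psi_\tau-(S\tilde\psi_\tau)\Phi$ and $Z'_\tau=(S\psi_\tau)\Phi$. Equations (\ref{sym}) and (\ref{car}) give
\begin{equation}
\operatorname{Re}\big(A_\tau^\dag A'_\tau+Z_\tau^\dag Z'_\tau\big)=\operatorname{Re}\Big[4(h\psi_\tau)^\dag(Sh\psi_\tau)+2\Phi^\dag\partial_\tau\big(\tilde\psi_\tau^\dag S\psi_\tau\big)+\Tr\big(e^{-2\tau h}S^\dag\big)\,\Phi^\dag\Phi\Big].\nonumber
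\end{equation}
Since $S$ is anti-Hermitian, the first term vanishes on integration over ${\bf r}$, and the trace in the third is imaginary. The second term integrates over ${\bf r}$ and $\tau$ to $-X$. By the Cauchy-Schwarz inequality and Eq.~(\ref{sos}),
\begin{equation}
|\langle X\rangle|^2\le2\langle Q\rangle\,Y,\qquad Y=\int_0^\infty d\tau\,\big(\|A'_\tau\|^2+\|Z'_\tau\|^2\big).\label{Y}
\end{equation}
We split the integral $Y$ at a time $\tau_0$.

For $\tau<\tau_0$, Eq.~(\ref{car}) bounds the integrand by $8\langle\hat u\rangle+2\Tr(S^\dag S)\langle C\rangle$, with $u=|S|^2h^2$. Here $u\le c_\chi\lambda h$ and $I'[u]=\frac14\Tr S^\dag S$. By Eqs.~(\ref{onebody}), (\ref{apriori}) and (\ref{Sbounds}), the integrand is at most $c_\chi\lambda^2\langle K\rangle$.

For $\tau>\tau_0$ we use the identities
\begin{align}
A'_\tau({\bf r})&=(SA_\tau)({\bf r})-\int d^3y\,\check S({\bf y})\,\tilde\psi_\tau({\bf r}-{\bf y})\,[\Phi({\bf r})-\Phi({\bf r}-{\bf y})],\nonumber\\
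Z'_\tau({\bf r})&=(SZ_\tau)({\bf r})+\int d^3y\,\check S({\bf y})\,\psi_\tau({\bf r}-{\bf y})\,[\Phi({\bf r})-\Phi({\bf r}-{\bf y})].\nonumber
\end{align}
By Plancherel's theorem and Eq.~(\ref{sos}), the first terms contribute at most $c_\chi\lambda^{-1}\langle Q\rangle$ to $Y$. By Eqs.~(\ref{smooth}) and (\ref{Sbounds}), each of the two integrals has norm at most $c_\chi\nu_\tau^{1/2}\lambda^{-3/4}\langle K\rangle^{1/2}$. Altogether,
\begin{equation}
Y\le c_\chi\big(\tau_0\lambda^2+\lambda^{-1}+\tau_0^{-1/2}\lambda^{-3/2}\big)\langle K\rangle.\nonumber
\end{equation}
The choice $\tau_0=\lambda^{-7/3}$ gives $Y\le c_\chi\lambda^{-1/3}\langle K\rangle$, and Eq.~(\ref{Y}) yields Eq.~(\ref{X}).

\subsection{Removal of the Transverse Coupling}

We have $\partial_tQ=\hat v-I'[v]\,C$. Also $I'\big[[h,S]\big]=0$, by cyclicity of the trace. It follows that
\begin{equation}
\frac{d}{dt}\,\mathcal U_t^\dag K_t\,\mathcal U_t=\mathcal U_t^\dag\big(\hat w-I'[w]\,C-X\big)\mathcal U_t,\qquad w=v+[h_t,S]=(1-\chi)\,v+t\chi\,\frac{v^2\sigma_z}{2\lambda k_z}.\label{flow}
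\end{equation}
In the last step we used $\sigma_zv=-v\sigma_z$.

Let $e=k_\perp^2+(|k_z|-\lambda)^2+1$, so that $h_t\ge e/2$, and note that $|v|^2\le4\kappa^2k_\perp^2$. The second term of $w$ has norm at most $c_\chi e/\lambda$ and is supported in $k\le c_\chi\lambda$. With Eq.~(\ref{relative}) this gives $\pm w\le c_\chi\lambda^{-1/2}h_t$. With Eq.~(\ref{chi}) it gives
\begin{equation}
I''[w]\le\frac cV\sum_{\bf k}\frac{|w|^2}{e^3}\le c\,\frac{\kappa^2}{\lambda}\,\theta^2+\frac{c_\chi}{\lambda^2}\int_{k\le c_\chi\lambda}\frac{d^3k}{e}\le c\,\theta^2+\frac{c_\chi}\lambda.\nonumber
\end{equation}
Now let $\lambda$ exceed a threshold that depends only on $\theta$ and $\chi$. Then Eq.~(\ref{response}) applies with $s=1/\theta$, and gives $\pm(\hat w-I'[w]\,C)\le c\theta K$. Equation (\ref{X}) gives $\pm X\le\theta K$. Integrating Eq.~(\ref{flow}) in an arbitrary state, we obtain
\begin{equation}
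e^{-c\theta}K_0\le\mathcal U_t^\dag K_t\,\mathcal U_t\le e^{c\theta}K_0,\qquad\text{and so}\qquad\pm\big(\mathcal U^\dag Q_1\,\mathcal U-Q_0\big)\le c\theta K_0.\label{Q}
\end{equation}

\subsection{Shift of the Scattering Length}

Let $g_{\text{eff}}$ be the bare coupling of $\Heff$. From the definitions,
\begin{align}
H+N&=Q_1+\beta_1C_1,&\beta_1&=|g|I_1\,\big(1/|g|-I_1\big),\nonumber\\
\Heff+N&=Q_0+\beta_0C_0,&\beta_0&=|g_{\text{eff}}|I_0\,\big(1/|g_{\text{eff}}|-I_0\big).\label{split}
\end{align}
Here $1/|g|=\Lambda/4\pi^2-1/(8\pi\as)$ and $I_0=\Lambda/4\pi^2-1/8\pi+o(1)$, where $o(1)$ refers to large $\Lambda$ and $L$.

To compute $I_1$, use $(1+y)^{-1}=1-y+y^2/(1+y)$ with $y=h_0^{-1/2}vh_0^{-1/2}$, for which $|y|\le\lambda^{-1/2}$. The linear term drops out of the trace, because $h_0$ is diagonal in spin and $v$ is off-diagonal. Hence $I_1-I_0=[1+O(\lambda^{-1/2})]\,I''_0[v]$. With $e_\pm=({\bf k}\pm\lambda\hat z)^2+1$ and a Feynman parameter $\alpha$, we find, up to $o(1)$,
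\begin{equation}
I''_0[v]=\kappa^2\int\frac{d^3k}{(2\pi)^3}\frac{k_\perp^2}{e_+^2e_-}=\frac{\kappa^2}{8\pi}\int_0^1\frac{\alpha\,d\alpha}{\sqrt{1+4\lambda^2\alpha(1-\alpha)}}=\frac{\kappa^2\arctan\lambda}{16\pi\lambda}=\frac1{8\pi}\,\frac{\pi\kappa^2}{4\lambda}+O(\lambda^{-1}).
\end{equation}
With the definition (\ref{aeff}) of $\aeff$, this gives
\begin{equation}
\beta_0=\frac{1-1/\aeff}{8\pi}+o(1),\qquad\beta_1=\beta_0+O(\lambda^{-1/2})+o(1).\label{beta}
\end{equation}

The rotation has no effect on $C$ in the zero-range limit. Indeed, $\mathcal U^\dag D\,\mathcal U-D=\int_0^1dt\,I_t\,\mathcal U_t^\dag X_t\,\mathcal U_t$ lies between $\pm c\Lambda K_0$, while $I_1^2\ge\Lambda^2/c$ and $I_1/I_0\to1$. Thus $\pm(\mathcal U^\dag C_1\,\mathcal U-C_0)\le o(1)K_0$. Combining this with Eqs.~(\ref{Q}), (\ref{split}), (\ref{beta}) and $C_0\le cK_0$, we get, for large $\lambda$,
\begin{equation}
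\pm\big(\mathcal U^\dag H\,\mathcal U-\Heff\big)\le c\theta K_0.\label{almost}
\end{equation}

It remains to bound $K_0$. Since $1/\aeff\le1+\pi/4<2$, we have $\beta_0\ge-1/8\pi$. Since $I[h_0]-I[h_0+15]=3/8\pi+o(1)$, Eq.~(\ref{master}) gives $Q_0+15N\ge C_0/4\pi$. Hence $\beta_0C_0\ge-\frac12(Q_0+15N)$, and
\begin{equation}
\Heff+9N\ge\tfrac12K_0.\label{coercive}
\end{equation}
Given $\varepsilon$, choose $\theta$ so that $2c\theta\le\varepsilon$ with the constant of Eq.~(\ref{almost}). Then choose $\chi$, and finally the threshold $R(\varepsilon)$ for $\lambda$. Equations (\ref{almost}) and (\ref{coercive}) give Eq.~(\ref{main}), and the theorem is proved.

\subsection{Bound on the Pressure}

The vacuum state shows that $P_0\ge0$. For an upper bound, apply Eq.~(\ref{onebody}) at $t=0$ with $u=h_0^{1/4}$ and $\rho=1$. Since $\Tr h_0^{-7/4}\le c$, we get $\hat u\le cK_0$. By the Cauchy-Schwarz inequality and $C_0\le cK_0$, the source term is at least $-\frac14K_0-c\eta^2V$. Equation (\ref{coercive}) then bounds the grand-canonical Hamiltonian from below by $\hat u/c-(\mu+9)N-c\eta^2V$. This describes an ideal Fermi gas whose dispersion grows as $k^{1/2}$. Its pressure is finite for all $\mu$ and $T$, uniformly in $\Lambda$, which is the bound used after Eq.~(\ref{pressure}).

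\end{document}
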